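# The Complete Positivity Cone of the Bosonic Standard Model Effective Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard model effective field theory (SMEFT) has 64 dimension-eight operators that are quartic in bosons and carry four derivatives. We give necessary and sufficient conditions for all 64 coefficients, CP-violating and gluonic ones included, to be compatible with forward dispersion relations. Complete conditions were previously available for 28 CP-even coefficients. Our conditions form one explicit semidefinite system, with blocks no larger than $7\times7$, which we solve in closed form for the six $W^4$ operators. We then prove that the bounds cannot be improved by leaving the forward limit: every interior point of the allowed cone is realized by a rational, crossing-symmetric, Regge-bounded amplitude with positive partial waves.

## 1 Introduction

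Analyticity and unitarity restrict the coefficients of an effective field theory [1]. Remmen and Rodd [2] applied this idea to the 64 quartic bosonic operators of the dimension-eight SMEFT and found 27 bounds. These come from selected elastic processes, and 31 of the coefficients appear in none of them.

The full content of the forward dispersion relation is a convex cone [3–5], whose boundary is a semidefinite programming problem [6]. This cone is known for the CP-even transverse electroweak operators [7] and for the six CP-even four-gluon operators [6]. Chang, Chen and Zhou [8] recently constructed it for all 22 CP-even electroweak operators, and Chang, Wan and Zhou [9] expressed that result through small positive moment matrices. For the other operators, the available results are necessary conditions. They include the bounds of Éboli, Lozano-Onrubia and Rosende Herrero on CP-odd electroweak couplings [10], inelastic bounds of Trott [5], and bounds on gluonic couplings [11, 12].

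Two questions remain. The first is the shape of the cone for all 64 operators. The second, raised in Ref. [2], is whether dispersion relations at nonzero angle would cut it down further. Such relations supply infinitely many null constraints, which do sharpen the bounds at higher orders [13–15].

We answer both questions. For the first we use the framework of Refs. [3, 6, 9], and the new content is its explicit solution for the whole bosonic sector. The answer to the second is no, and to our knowledge this has not been proved before.

In Sec. 2 we write the dispersion relation as a sum-of-squares condition, and in Sec. 3 we put the operators into a matching form. The bounds are derived in Sec. 4, and the amplitudes that fill the cone are treated in Sec. 5. We give applications in Sec. 6 and conclude in Sec. 7.

## 2 Infrared Consistency

We treat the EFT at tree level and at leading order in the SM couplings, with massless bosons and the suppression scale set to one. The metric is mostly plus. The UV amplitude is assumed to be analytic, crossing symmetric and unitary, and to grow more slowly than $s^2$ at fixed $t$.

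Four-point kinematics is three-dimensional, so we can replace gauge fields by scalars, as in the compactification argument of Ref. [16]. Take $x^3$ normal to the scattering plane, and let $\mu,\nu,\alpha$ run over the other directions. A free field strength reduces to two canonically normalized real scalars,

$$F_{\mu3}=\partial_\mu\phi,\qquad \widetilde F_{\mu3}=\partial_\mu\widetilde\phi,\qquad F_{\mu\nu}=\pm\epsilon_{\mu\nu\alpha}\partial^\alpha\widetilde\phi .$$

The field $\psi=(\phi+i\widetilde\phi)/\sqrt2$ has definite helicity, and $F\to\widetilde F$ acts as $\psi\to-i\psi$. We call these fields $b,w^I,g^a$ for $B,W^I,G^a$.

Write $\langle AB\rangle=\partial A\cdot\partial B$, and $(FF')$ for the full contraction of two field strengths. Substitution gives

$$(F^aF^b)+i(F^a\widetilde F^b)=4\langle\psi^a\psi^b\rangle, \tag{1}$$

$$F^a_{\mu\rho}F^{b\ \rho}_{\ \nu}={\rm Re}\big[\Theta^{ab}_{\mu\nu}+\eta_{\mu\nu}\langle\psi^a\psi^b\rangle+\partial_\mu\psi^a\partial_\nu\psi^b-\partial_\nu\psi^a\partial_\mu\psi^b\big], \tag{2}$$

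where $\Theta^{ab}_{\mu\nu}=\partial_\mu\psi^a\partial_\nu\bar\psi^b+\partial_\nu\psi^a\partial_\mu\bar\psi^b-\eta_{\mu\nu}\langle\psi^a\bar\psi^b\rangle$.

Hypercharge conservation makes the number of Higgs legs even, and hence also the number of gauge legs. A rotation by $\pi$ about an axis in the plane reverses its orientation and sends $\psi\to-\psi$. The amplitudes therefore depend only on $s,t,u$, and they cross like those of 28 real scalars $\Phi^A$.

The dimension-eight Lagrangian $\mathcal L$ becomes a quadratic form in the $\langle\Phi^A\Phi^B\rangle$. Its amplitude has the form $s^2L_{12,34}+t^2L_{13,24}+u^2L_{14,23}$. The forward coefficient $M_{12,34}=L_{12,34}+L_{14,23}$, taken over all orderings, thus determines $\mathcal L$.

The twice-subtracted forward dispersion relation reads [3]

$$M=P+P^\Gamma,\qquad P\succeq0,\qquad P^\Gamma_{AB,CD}\equiv P_{AD,CB}, \tag{3}$$

where $P$ is the absorptive part integrated with a positive weight. Crossing makes $P$ symmetric, and hence real. It also makes $P$ commute with the exchange of the two particles [5].

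Let $\mathcal C\subset\mathbb R^{64}$ be the set of coefficients for which such a $P$ exists. Since ${\rm tr}\,M=2\,{\rm tr}\,P$, this convex cone is closed and contains no line. Every elastic bound follows from Eq. (3), including the 27 of Ref. [2] in non-strict form.

Now define a symmetric pairing of bilinears,

$$(A\otimes B)\circ(C\otimes D)=\langle AB\rangle\langle CD\rangle+\langle AD\rangle\langle BC\rangle-\langle AC\rangle\langle BD\rangle . \tag{4}$$

We write $\odot$ and $\wedge$ for the symmetric and antisymmetric parts of $\otimes$. Symmetric bilinears pair through the first term only, antisymmetric ones pair through the last two, and mixed pairings vanish.

For $\mu=m_{AB}\Phi^A\otimes\Phi^B$, the amplitude of $\mu\circ\mu$ is $2s^2m_{12}m_{34}+\text{perms}$ if $m$ is symmetric. It is $2(u^2-t^2)m_{12}m_{34}+\text{perms}$ if $m$ is antisymmetric. In both cases the forward coefficient is $2(m_{12}m_{34}+m_{14}m_{32})$. The eigenvectors of $P$ can be chosen with definite exchange symmetry, so

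$$c\in\mathcal C\quad\Longleftrightarrow\quad \mathcal L=\sum_n\mu_n\circ\mu_n\ \text{ for some real bilinears }\mu_n . \tag{5}$$

Terms $\mu\circ\bar\mu$ with complex $\mu$ are also of this form. Equation (5) extends to all 64 operators the sum-of-squares pattern noticed in Ref. [2] for $B^4$.

## 3 Operator Basis

### 3.1 Dimension-eight operators

We use the basis and names of Ref. [2]. For a given gauge contraction, let $c,c',\widetilde c,\widetilde c\,'$ multiply, in order,

$$(F_1F_2)(F_3F_4),\quad (F_1\widetilde F_2)(F_3\widetilde F_4),\quad (F_1\widetilde F_2)(F_3F_4),\quad (F_1F_2)(F_3\widetilde F_4).$$

With $Z=\langle\psi_1\psi_2\rangle$ and $Z'=\langle\psi_3\psi_4\rangle$, Eq. (1) gives

$$\mathcal L\supset8\,{\rm Re}(uZZ'+vZ\bar Z'),\qquad u=c-c'-i(\widetilde c+\widetilde c\,'),\qquad v=c+c'+i(\widetilde c\,'-\widetilde c). \tag{6}$$

If the contraction is symmetric in its two factors, there is only one CP-odd operator. Then $u=c-c'-i\widetilde c$ and $v=c+c'$.

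The table lists the 43 gauge operators. Here $XY$ runs over $BW,BG,WG$, and $x,y$ are the corresponding scalars.

| Class | $ZZ'$ | Coefficients | Variables |
|---|---|---|---|
| $B^4,W^4,G^4$ | $\langle x^ax^a\rangle\langle x^bx^b\rangle$ | $c_1,c_2,\widetilde c_1$ | $u_1^X,v_1^X$ |
| $W^4,G^4$ | $\langle x^ax^b\rangle\langle x^ax^b\rangle$ | $c_3,c_4,\widetilde c_2$ | $u_2^X,v_2^X$ |
| $G^4$ | $d^{abe}d^{cde}\langle g^ag^b\rangle\langle g^cg^d\rangle$ | $c_5,c_6,\widetilde c_3$ | $u_3^G,v_3^G$ |
| $X^2Y^2$ | $\langle x^ax^a\rangle\langle y^by^b\rangle$ | $c_1,c_2,\widetilde c_1,\widetilde c_2$ | $u_1^{XY},v_1^{XY}$ |
| $X^2Y^2$ | $\langle x^ay^b\rangle\langle x^ay^b\rangle$ | $c_3,c_4,\widetilde c_3$ | $u_2^{XY},v_2^{XY}$ |
| $BG^3$ | $d^{abc}\langle bg^a\rangle\langle g^bg^c\rangle$ | $c_1,c_2,\widetilde c_1,\widetilde c_2$ | $u_d,v_d$ |

For the 21 Higgs operators, set $K_{\mu\nu}=D_\mu H^\dagger D_\nu H$ and $K^I_{\mu\nu}=\frac12D_\mu H^\dagger\sigma^ID_\nu H$, with traces $K$ and $K^I$.

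- **$H^4$:** $\mathcal O_1=K_{\mu\nu}K^{\nu\mu}$, $\mathcal O_2=K_{\mu\nu}K^{\mu\nu}$ and $\mathcal O_3=K^2$.
- **$H^2X^2$, for $X=B,W,G$:** $\mathcal O_1=K^{\mu\nu}X_{\mu\rho}X_\nu{}^\rho$, $\mathcal O_2=K(XX)$ and $\widetilde{\mathcal O}_1=K(X\widetilde X)$.
- **$H^2W^2$, in addition:** $\epsilon^{IJK}K^{I\mu\nu}$ multiplies $iW^J_{\mu\rho}W_\nu^{K\rho}$ in $\mathcal O_3$. It multiplies $W^J\widetilde W^K-\widetilde W^JW^K$ in $\widetilde{\mathcal O}_2$ and $i(W^J\widetilde W^K+\widetilde W^JW^K)$ in $\widetilde{\mathcal O}_3$, with the same Lorentz indices.
- **$H^2BW$:** $\mathcal O_1=K^I(BW^I)$, $\mathcal O_2=iK^{I\mu\nu}(B_{\mu\rho}W_\nu^{I\rho}-\mu\leftrightarrow\nu)$ and $\mathcal O_3=K^{I\mu\nu}(B_{\mu\rho}W_\nu^{I\rho}+\mu\leftrightarrow\nu)$. The $\widetilde{\mathcal O}_n$ have $W\to\widetilde W$.

A tilde here only marks a dual field strength. The CP assignments are given in Ref. [17].

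Define $S=\langle H^\dagger H\rangle$, $S^I=\langle H^\dagger\sigma^IH\rangle$, $J^I=iH^\dagger\wedge\sigma^IH$ and $\Theta^{ab}[m]=\Theta^{ab}_{\mu\nu}\partial^\mu H^\dagger m\,\partial^\nu H$. By Eq. (2), the mixed operators reduce to

$$\begin{aligned}&\sum_X\big\{e_X\Theta^{xx}[1]+{\rm Re}\,h_X\langle xx\rangle S\big\}+i\widetilde e_W\,\epsilon^{IJK}\Theta^{IJ}[\sigma^K]+{\rm Re}\,j_W\epsilon^{IJK}J^I\circ(w^J\wedge w^K)\\&\quad+{\rm Re}\big\{e_{BW}\Theta^{bI}[\sigma^I]+h_{BW}\langle bw^I\rangle S^I+j_{BW}J^I\circ(b\wedge w^I)\big\}.\end{aligned} \tag{7}$$

The new coefficients are

$$\begin{aligned}H^2X^2:&\quad e_X=c_1,\qquad h_X=c_1+4c_2-4i\widetilde c_1,\\H^2W^2:&\quad \widetilde e_W=\widetilde c_2,\qquad j_W=-c_3/2+i\widetilde c_3,\\H^2BW:&\quad e_{BW}=c_3+i\widetilde c_3,\qquad h_{BW}=2c_1+c_3-i(2\widetilde c_1+\widetilde c_3),\qquad j_{BW}=-c_2+i\widetilde c_2 .\end{aligned} \tag{8}$$

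### 3.2 Lower-dimension operators

Tree-level SM amplitudes, including their $t$-channel poles, grow at most linearly in $s$ at fixed $t$. So do single insertions of dimension-six operators. These all drop out of Eq. (3).

Double insertions of $W^3$, $G^3$ and their duals do contribute. They exchange a gauge boson between conserved currents proportional to $(p_1+p_2)^2(p_1-p_2)^\mu$. The $t$-channel diagram vanishes at $t=0$, and the $s$-channel diagram is a positive matrix times $s^3/(0-s)$.

Their total contribution is therefore $-(P_6+P_6^\Gamma)$ with $P_6\succeq0$, which can be absorbed into $P$. As in the CP-even case [7, 8], our bounds remain necessary for any dimension-six coefficients.

## 4 Bounds

We may average $P$ over the gauge group and over rotations about the beam axis. The bilinears in Eq. (5) then come in complete multiplets, labeled by a gauge representation and the angular momentum $|\lambda|=0,1,2$ along the beam. Conjugating or transposing $\mu$ leaves $\mu\circ\bar\mu$ unchanged. For $|\lambda|=2$ we can therefore take $\mu=n_{ab}\psi^a\otimes\bar\psi^b$ with $n$ Hermitian.

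One more average is useful. Consider the map $g^aT^a\to-(g^aT^a)^T$, $b\to-b$. The terms of $\mathcal L$ that contain gluons are invariant under it, and so are the gluonic terms produced by color-singlet multiplets. The sum over colored multiplets is then invariant as well, and we may average it over this map. This gives the $\mathbf{10}$ and $\overline{\mathbf{10}}$ equal weight, and it stops the $f$-type gluon octet from mixing with the other octets.

The multiplets that involve more than one species are listed below. The $\lambda=0$ entries contribute $\mu\circ\mu$ and the $\lambda=2$ entries contribute $8\,\mu\circ\bar\mu$, summed over free indices.

| $\lambda$ | Representation | $\mu$ |
|---|---|---|
| 0 | $(\mathbf1,\mathbf1)$ | $4{\rm Re}(\alpha_Bb\otimes b+\alpha_Ww^I\otimes w^I+\alpha_Gg^a\otimes g^a)+\alpha_HH^\dagger\odot H$ |
| 0 | $(\mathbf1,\mathbf3)$ | $4{\rm Re}(\beta_{BW}b\odot w^I)+\beta_HH^\dagger\odot\sigma^IH$ |
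| 0 | $(\mathbf1,\mathbf3)$ | $4{\rm Re}(\gamma_{BW}b\wedge w^I+\gamma_W\epsilon^{IJK}w^J\otimes w^K)+\gamma_HJ^I$ |
| 0 | $(\mathbf8,\mathbf1)$ | $4{\rm Re}(\beta_{BG}b\odot g^a+\beta_dd^{abc}g^b\otimes g^c)$; $\ 4{\rm Re}(\gamma_{BG}b\wedge g^a)$ |
| 0 | $(\mathbf8,\mathbf3)$ | $4{\rm Re}(\beta_{WG}w^I\odot g^a)$; $\ 4{\rm Re}(\gamma_{WG}w^I\wedge g^a)$ |
| 2 | $(\mathbf1,\mathbf1)$ | $\nu_Bb\otimes\bar b+\nu_Ww^I\otimes\bar w^I+\nu_Gg^a\otimes\bar g^a$ |
| 2 | $(\mathbf1,\mathbf3)$ | $\delta_{BW}b\otimes\bar w^I+\bar\delta_{BW}w^I\otimes\bar b+i\nu_3\epsilon^{IJK}w^J\otimes\bar w^K$ |
| 2 | $(\mathbf8,\mathbf1)$ | $\delta_{BG}b\otimes\bar g^a+\bar\delta_{BG}g^a\otimes\bar b+\nu_dd^{abc}g^b\otimes\bar g^c$ |
| 2 | $(\mathbf8,\mathbf3)$ | $\delta_{WG}w^I\otimes\bar g^a+\bar\delta_{WG}g^a\otimes\bar w^I$ |

The remaining multiplets are:

- the $\mathbf5$ of $WW$ and the $\mathbf{27},\mathbf8_a,\mathbf{20}=\mathbf{10}\oplus\overline{\mathbf{10}}$ of $GG$, each at $\lambda=0$ and $2$;
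- three pure Higgs multiplets (Sec. 4.3);
- the $\lambda=1$ multiplets (Sec. 4.4).

Each coupling is a vector, with one component per copy of the multiplet. The vectors $\alpha_H,\beta_H,\gamma_H$ and all $\nu$ are real, and the others are complex. A dot denotes the bilinear product, without conjugation.

### 4.1 Single field strength quartics

For the moment let $a,b,c,d$ run over all twelve gauge fields, and put $Z^{ab}=\langle\psi^a\psi^b\rangle$ and $Y^{ab}=\langle\psi^a\bar\psi^b\rangle$. Write the gauge part of a $\lambda=0$ bilinear as $4{\rm Re}(m^\pm_{ab}\psi^a\otimes\psi^b)$, with $m^+$ symmetric and $m^-$ antisymmetric. By Eq. (4), the three kinds of bilinear contribute

$$\begin{aligned}m^+:&\quad8\,{\rm Re}(m^+_{ab}Z^{ab})^2+8|m^+_{ab}Z^{ab}|^2,\\m^-:&\quad16\,{\rm Re}(m^-_{ab}m^-_{cd}Z^{ad}Z^{cb})-16\,m^-_{ab}\bar m^-_{cd}Y^{ac}Y^{bd},\\n:&\quad8\,n_{ac}n_{bd}Z^{ab}\bar Z^{cd}+8(n_{ac}n_{bd}-n_{ad}n_{bc})Y^{ac}Y^{bd}.\end{aligned} \tag{9}$$

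The Lagrangian has no $YY$ terms, so

$$\sum m^-_{ab}\bar m^-_{cd}=\tfrac12\sum(n_{ac}n_{bd}-n_{ad}n_{bc}). \tag{10}$$

For hypercharge, Eq. (9) gives

$$u_1^B=\alpha_B\cdot\alpha_B,\qquad v_1^B=|\alpha_B|^2+\nu_B^2 . \tag{11}$$

For a nonabelian factor, expand $\sum m_{ab}\bar m_{cd}$, $\sum m_{ab}m_{cd}$ and $\sum n_{ab}\bar n_{cd}$ in the projectors $\Pi_R$, with coefficients $p_R$, $z_R$ and $q_R$. These are restricted only by $p_R\ge|z_R|$ and $q_R\ge0$. Define $C$ by $\Pi_{R'}^\Gamma=\sum_RC_{RR'}\Pi_R$, as in App. A. Equations (9) and (10) become

$$\begin{aligned}V_R&=p_R+\sum_{R'}C_{RR'}q_{R'}&&\text{for all }R,\\U_R&=z_R+2\sum_{R'\ {\rm antisym}}C_{RR'}z_{R'}&&\text{for symmetric }R.\end{aligned} \tag{12}$$

Here $V_R=0$ for antisymmetric $R$, and

$$\begin{aligned}{\rm SU}(2):&\quad(V_1,V_5)=(3v_1+v_2,\ v_2),\\{\rm SU}(3):&\quad(V_1,V_8,V_{27})=(8v_1+v_2,\ v_2+\tfrac53v_3,\ v_2).\end{aligned}$$

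The $U_R$ are the same combinations of the $u_i$. The entries that also couple to other species are

$$\begin{aligned}{\rm SU}(2):&\quad(p_1,z_1,q_1)=3(|\alpha_W|^2,\alpha_W\!\cdot\!\alpha_W,\nu_W^2),&&(p_3,z_3,q_3)=2(|\gamma_W|^2,\gamma_W\!\cdot\!\gamma_W,\nu_3^2),\\{\rm SU}(3):&\quad(p_1,z_1,q_1)=8(|\alpha_G|^2,\alpha_G\!\cdot\!\alpha_G,\nu_G^2),&&(p_8,z_8,q_8)=\tfrac53(|\beta_d|^2,\beta_d\!\cdot\!\beta_d,\nu_d^2).\end{aligned} \tag{13}$$

By convex duality, Eq. (12) is solvable exactly when

$$x\cdot V\ge|y\cdot U| \tag{14}$$

for all real $x_R$ and complex $y_R$ with the following properties:

- $xC\ge0$ in every component;
- $|y_R|\le x_R$ for symmetric $R$;
- $y_R=0$ and $2|(yC)_R|\le x_R$ for antisymmetric $R$.

#### 4.1.1 SU(2)

Using $V_3=0$ to eliminate $q_1$, which is then automatically nonnegative, we have

$$\begin{aligned}V_1&=p_1+p_3-\tfrac12q_3+\tfrac52q_5,&U_1&=z_1-2z_3,\\V_5&=p_5+p_3+q_3+q_5,&U_5&=z_5+z_3 .\end{aligned} \tag{15}$$

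The dual cone is six-dimensional:

$$|y_1|\le x_1,\qquad|y_5|\le x_5,\qquad|y_5-2y_1|\le x_1+x_5,\qquad x_1\le2x_5 .$$

If $x_1=0$, the extreme rays have $|y_5|=x_5$. Otherwise, each saturated circular constraint lowers the dimension of a face by at most two, and the linear constraint lowers it by one. An extreme ray must lose five dimensions, which leaves two cases.

In the first case, all three circular constraints are saturated. If $\varphi$ is the relative phase of $y_1$ and $y_5$, this requires $3x_1=(2+4\cos\varphi)x_5$. The rays with $x_1=0$ are the endpoints of this family.

In the second case, $(x_1,x_5)=(2,1)$ and two circular constraints are saturated. If $|y_1|=2$, the triangle inequality returns us to the first case. So, up to a common phase, $y_5=1$ and $y_1=(1+3e^{i\theta})/2$, and we optimize over $\theta$.

The necessary and sufficient conditions on the six $W^4$ coefficients are therefore

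$$r(3v_1+v_2)+3v_2\ge\big|re^{i\varphi}(3u_1+u_2)+3u_2\big|\quad\text{for all }r=2+4\cos\varphi\ge0, \tag{16}$$

$$4v_1+2v_2\ge|u_1+u_2|+|3u_1+u_2| . \tag{17}$$

For real $u_i$ only real $y_R$ are needed. We then recover the six known CP-even bounds [3],

$$v_2\ge|u_2|,\qquad2v_1+v_2\ge|2u_1+u_2|,\qquad2v_1+v_2\ge|u_1| . \tag{18}$$

#### 4.1.2 Limits on the shared couplings

The row vectors $(\frac13,\frac23,0)$, $(\frac18,\frac15,\frac{27}{40},0,0)$ and $(0,2,3,0,5)$ obey $xC=x$ for the relevant group. For each of them, $x\cdot V=\sum_Rx_R(p_R+q_R)$. Define

$$E_B=v_1^B,\qquad E_W=v_1^W+v_2^W,\qquad E_G=v_1^G+v_2^G+\tfrac13v_3^G .$$

These identities, with Eqs. (11) and (15), give

$$|\alpha_X|^2+\nu_X^2\le E_X,\qquad|\beta_d|^2+\nu_d^2\le\tfrac12(3v_2^G+2v_3^G),\qquad2|\gamma_W|^2\le v_2^W . \tag{19}$$

### 4.2 Field strength cross-quartics

We now take the mixed components of Eqs. (9) and (10). For each pair $XY$, and suppressing that label on $\beta,\gamma,\delta$, they read

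$$\begin{aligned}u_1^{XY}&=2\alpha_X\cdot\alpha_Y-\gamma\cdot\gamma,&u_2^{XY}&=\beta\cdot\beta+\gamma\cdot\gamma,\\v_1^{XY}&=2\alpha_X\cdot\bar\alpha_Y+2\delta\cdot\delta,&v_2^{XY}&=|\beta|^2+|\gamma|^2+4|\delta|^2,\\2\nu_X\cdot\nu_Y&=|\gamma|^2+2|\delta|^2 .\end{aligned} \tag{20}$$

The last line comes from Eq. (10). We have used it to simplify $v_2^{XY}=|\beta|^2+2|\delta|^2+2\nu_X\cdot\nu_Y$.

The components with a single hypercharge index give

$$u_d=2\beta_{BG}\cdot\beta_d,\qquad v_d=2\beta_{BG}\cdot\bar\beta_d+4\delta_{BG}\cdot\nu_d,\qquad\gamma_{BW}\cdot\bar\gamma_W=-2i\,\delta_{BW}\cdot\nu_3 . \tag{21}$$

The third relation is the $bw^3$ component of Eq. (10). It is needed even though there is no $BW^3$ operator. Its gluonic counterpart holds automatically after the average described above.

The Cauchy–Schwarz inequality and Eq. (19) now give

$$|u_2^{XY}|\le v_2^{XY},\qquad|u_1^{XY}|,\ |v_1^{XY}|\le2\sqrt{E_XE_Y}, \tag{22}$$

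$$|u_d|^2,\ |v_d|^2\le2\,v_2^{BG}\,(3v_2^G+2v_3^G). \tag{23}$$

### 4.3 Higgs quartics

Set $k_1=c_2^{H^4}$, $k_2=c_1^{H^4}+c_2^{H^4}$ and $k_3=c_1^{H^4}+c_2^{H^4}+c_3^{H^4}$. We use Eq. (4) and the Pauli completeness relation.

The bilinears $H^\dagger\odot H$, $H^\dagger\odot\sigma^IH$ and $J^I$ contribute $(k_1,k_2,k_3)=(0,0,1)$, $(0,2,1)$ and $(1,2,0)$. The other three, $iH^\dagger\wedge H$, $H\wedge H$ and $H\odot H$, mix with nothing. They contribute positive multiples of $(1,0,0)$, $(0,1,0)$ and $(1,1,1)$.

The condition is therefore

$$k_1\ge\gamma_H^2,\qquad k_2\ge2\beta_H^2+2\gamma_H^2,\qquad k_3\ge\alpha_H^2+\beta_H^2 . \tag{24}$$

Any slack in the last inequality is filled by a new component of $\alpha_H$, orthogonal to the other $\alpha_X$.

### 4.4 Higgs/field strength cross-quartics

Up to conjugation and transposition, a $\lambda=1$ multiplet has the form

$$\mu=\sum_k\big(\rho_k\,\psi^a\otimes T_k^aH+\bar\chi_k\,T_k^aH\otimes\bar\psi^a\big),$$

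where the $T_k^a$ are Clebsch–Gordan matrices. There are three representations:

- The doublet has two channels, $T_B=1$ and $T_2^I=\sigma^I$.
- The quartet has $T_4^{J\dagger}T_4^I=2\delta^{IJ}+i\epsilon^{IJK}\sigma^K$.
- The color octet has $T_G^{b\dagger}T_G^a=\delta^{ab}$.

With $m=T_l^{b\dagger}T_k^a$, Eq. (4) gives

$$\mu\circ\bar\mu=\sum\Big\{\rho_k\bar\rho_l\Theta^{ab}[m]+\bar\chi_k\chi_l\Theta^{ba}[m]+2{\rm Re}\,\rho_k\chi_l\big[\langle\psi^a\psi^b\rangle\langle H^\dagger mH\rangle+(H^\dagger\wedge mH)\circ(\psi^a\wedge\psi^b)\big]\Big\}.$$

Adding the $\lambda=0$ interference terms and comparing with Eq. (7), we find

$$\begin{aligned}e_X&=|\rho_X|^2+|\chi_X|^2,\qquad h_X=8\alpha_X\cdot\alpha_H+2\rho_X\cdot\chi_X\qquad(X=B,G),\\e_W&=|\rho_2|^2+|\chi_2|^2+2|\rho_4|^2+2|\chi_4|^2,\\\widetilde e_W&=|\chi_2|^2-|\rho_2|^2+|\rho_4|^2-|\chi_4|^2,\\h_W&=8\alpha_W\cdot\alpha_H+2\rho_2\cdot\chi_2+4\rho_4\cdot\chi_4,\\j_W&=8\gamma_W\cdot\gamma_H-2\rho_2\cdot\chi_2+2\rho_4\cdot\chi_4,\\e_{BW}&=2\rho_B\cdot\bar\rho_2+2\chi_B\cdot\bar\chi_2,\\h_{BW}&=8\beta_{BW}\cdot\beta_H+2(\rho_B\cdot\chi_2+\rho_2\cdot\chi_B),\\j_{BW}&=8\gamma_{BW}\cdot\gamma_H-2i(\rho_B\cdot\chi_2-\rho_2\cdot\chi_B).\end{aligned} \tag{25}$$

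Together with Eqs. (19), (20) and (24), these imply

$$\begin{aligned}&|h_X|\le e_X+8\sqrt{E_Xk_3}\quad(X=B,W,G),\qquad|\widetilde e_W|\le e_W,\\&|j_W|\le e_W+4\sqrt{2v_2^Wk_1},\qquad|e_{BW}|\le2\sqrt{e_Be_W},\\&|h_{BW}|\le2\sqrt{e_Be_W}+8\sqrt{v_2^{BW}k_3},\qquad|j_{BW}|\le2\sqrt{e_Be_W}+8\sqrt{v_2^{BW}k_1}.\end{aligned} \tag{26}$$

We have now included every multiplet and matched every monomial in Eq. (5). This establishes the first main result.

> **Result 1.** The 64 coefficients lie in $\mathcal C$ if and only if Eqs. (11)–(13), (20), (21), (24) and (25) have a common solution with $p_R\ge|z_R|$ and $q_R\ge0$.

These conditions are linear in the Gram matrices of the coupling vectors, so membership in $\mathcal C$ is a semidefinite feasibility problem. The largest blocks are the real $7\times7$ matrix of the $\alpha$'s and the Hermitian $4\times4$ matrix of $(\rho_B,\bar\chi_B,\rho_2,\bar\chi_2)$. Equations (22), (23) and (26) are convenient consequences of the system, but are not sufficient on their own.

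## 5 UV Completions

### 5.1 Known completions

Take a heavy color-triplet Dirac fermion that is a weak singlet with hypercharge $Q$. Omitting the gauge couplings and a common positive factor, its one-loop coefficients [18], as tabulated in Ref. [2], give

$$v_d=\tfrac{11}{8}Q,\qquad v_2^{BG}=\tfrac{11}{4}Q^2,\qquad3v_2^G+2v_3^G=\tfrac{11}{32}.$$

Both sides of Eq. (23) then equal $121Q^2/64$, so its constant is optimal. Similarly, the universal Born–Infeld action of Ref. [2] has $E_X=1/16$ and $v_1^{XY}=1/8$, which saturates Eq. (22).

### 5.2 Rational amplitudes

Equation (3) uses the amplitude only at $t=0$. To see whether other angles give more, we look for amplitudes that are consistent at every $t$. We use rational functions of the kind studied in Refs. [14, 19].

Let $i,j,k,l$ label incoming states of helicity $h_i,\dots,h_l$. Define $n_s=|h_i+h_j-h_k-h_l|/2$, and obtain $n_t$ and $n_u$ by exchanging $j$ with $k$ and with $l$. A family of rational functions $A_{ijkl}(s,t,u)$ is **admissible** if:

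1. It is fully crossing symmetric, is real in the basis $\Phi^A$, and vanishes for an odd number of Higgs legs.
2. Its denominators are products of distinct factors $m^2-s$, $m^2-t$ and $m^2-u$, with $m^2>0$.
3. It is divisible by $s^{n_s}t^{n_t}u^{n_u}$. For four equal nonzero helicities, it vanishes to second order at the origin.
4. It is $O(s)$ at large $s$ and fixed $t$.

Condition 3 says that $A$ is built from the usual spinor prefactors and form factors regular at the origin. Its quadratic Taylor term is thus a dimension-eight contact amplitude, whose gauge average defines a point $c(A)\in\mathbb R^{64}$.

Near a pole we write

$$A\simeq\frac{m^6R_m(x)}{m^2-s},\qquad x=-t/s=\sin^2(\theta/2).$$

A **profile** is any matrix function $R(x)$ that is analytic near $[0,1]$ and has the symmetries and endpoint zeros of such a residue. It is **positive** if every matrix $r^J$ in its expansion $R=\sum_Jr^Jd^J_{\lambda\lambda'}(\theta)$ is positive semidefinite. An amplitude is positive if all its $R_m$ are.

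Condition 4 gives Eq. (3) with $P=\sum_mR_m(0)$. Hence $c(A)$ depends only on the residues, and it lies in $\mathcal C$ when $A$ is positive. We prove the converse.

> **Result 2.** The cone $\mathcal C$ has nonempty interior. Every interior point equals $c(A)$ for some gauge-invariant, positive, admissible amplitude $A$.

The rescaling $A\to\kappa^2A(s/\kappa,t/\kappa,u/\kappa)$ moves each pole from $m^2$ to $\kappa m^2$, and it leaves the profiles and $c(A)$ unchanged. The lightest pole can therefore be placed at any chosen gap.

Such an amplitude obeys the twice-subtracted dispersion relations at fixed $t$, every null constraint that follows from them, and positivity of every partial wave. No argument using only these properties can exclude an interior point of $\mathcal C$.

### 5.3 Completeness beyond the forward limit

Gauge averaging preserves admissibility and positivity, so we need not impose gauge invariance during the proof. We will show that any linear bound obeyed by all positive amplitudes is a scale-invariant sum rule, and that every such sum rule is a forward one.

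**Step 1: a reference amplitude.** For $0<\zeta<1$, define

$$A^\zeta_{ijkl}=\delta_{i\bar k}\delta_{j\bar l}\,\frac{N_{ij}}{\zeta-t}\left(\frac1{1-s}+\frac1{1-u}\right)+\text{two crossed terms}. \tag{27}$$

Here $N_{ij}=s^2$ for equal gauge helicities and $u^2$ for opposite ones. It is $-su$ for one scalar and $(s^2+u^2)/2$ for two. This amplitude is admissible.

At $s=\zeta$, the crossed numerators are proportional to

$$(1-x)^2=d^2_{22},\qquad x^2=d^2_{2,-2},\qquad-x(1-x)=-d^2_{20}/\sqrt6,\qquad\tfrac12-x(1-x)=\tfrac16d^2_{00}+\tfrac13 .$$

They describe one spin-two state, with coupling $1$ to vectors and $-1/\sqrt6$ to scalars, plus one spin-zero state. They multiply $(1+\zeta x)^{-1}+(1+\zeta-\zeta x)^{-1}$, whose Legendre coefficients are nonnegative. Products of positive kernels are positive, so this profile is positive.

At $s=1$ the profile is $R^\zeta=D(1+\mathsf E)$. Here $\mathsf E$ exchanges the two particles, and $D$ is diagonal and commutes with $\mathsf E$. The entries of $D$ are $(1-x)^{|\lambda|}/(\zeta+x)$, except that for two scalars the entry is $\frac12[1+(1-x)^2]/(\zeta+x)$. The latter exceeds $\frac12(\zeta+x)^{-1}$ by a positive kernel.

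By Rodrigues' formula, the partial waves of $(1-x)^{|\lambda|}/(\zeta+x)$ are

$$(2J+1)\int_0^1\frac{x^n(1-x)^{n+2|\lambda|}}{(\zeta+x)^{n+1}}\,dx>0,\qquad n=J-|\lambda| . \tag{28}$$

So $A^\zeta$ is positive. As $n\to\infty$, the $n$th root of Eq. (28) tends to $\max_xx(1-x)/(\zeta+x)$, which approaches one as $\zeta\to0$.

Now fix a complex neighborhood $\Omega$ of $[0,1]$. Polynomial approximation on an ellipse inside $\Omega$ shows that the partial waves of profiles with $|R|\le1$ on $\Omega$ decay at a uniform exponential rate. For small enough $\zeta$, they are therefore dominated by a fixed multiple of those of $D$. Projecting with $(1+\mathsf E)/2$, we obtain $\zeta$ and a constant $C_\Omega$ such that

$$C_\Omega R^\zeta\pm R\ \text{ is positive whenever }\ \sup_\Omega|R|\le1 . \tag{29}$$

**Step 2: a scale-invariant sum rule.** Let $\ell$ be a linear function on $\mathbb R^{64}$ that is nonnegative on $c(A)$ for all positive admissible $A$.

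We use the M. Riesz extension theorem [20]. It states that if a real vector space is the sum of a subspace and a convex cone, then a linear functional on the subspace that is nonnegative on the cone extends to one on the whole space with the same property.

Take the vector space to be the finite collections of profiles $\{R_m\}$, and the cone to be the positive collections. Take the subspace to be the residues of admissible amplitudes. Equation (29), applied to rescaled copies of $A^\zeta$, verifies the hypothesis. Hence

$$\ell(c(A))=\sum_m\mathcal W_{m^2}(R_m),$$

where each linear functional $\mathcal W_{m^2}$ is nonnegative on positive profiles.

Applying this to a rescaled $A^\zeta$ gives $\mathcal W_\kappa(R^\zeta)\le\ell(c(A^\zeta))$ for every $\kappa$. Equation (29) then gives $|\mathcal W_\kappa(R)|\le C'_\Omega\sup_\Omega|R|$, uniformly in $\kappa$.

The bounded functions on any abelian group admit an invariant mean, that is, a positive, normalized, translation-invariant average [21]. Let $\mathcal W(R)$ be the mean of $\mathcal W_\kappa(R)$ over the multiplicative group $\kappa>0$. Since $c(A)$ is invariant under rescaling,

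$$\ell(c(A))=\mathcal W\Big(\sum_mR_m\Big). \tag{30}$$

The functional $\mathcal W$ is positive and obeys the same bound for every $\Omega$.

**Step 3: the sum rule is forward.** We extend Eq. (30) linearly to complex amplitudes. Fix four labels, and take a function $F$ that obeys conditions 2 and 3 and grows at most linearly when any one of $s,t,u$ is fixed. Summing it over the 24 permutations gives a complex admissible amplitude.

The right side of Eq. (30) then splits into three functionals $\mathcal W^s,\mathcal W^t,\mathcal W^u$, acting on the residues of $F$ in the three channels. As the labels vary, these determine $\mathcal W$.

Choose

$$F=\frac{N}{(m_1^2-s)(m_2^2-t)},$$

with $N$ a homogeneous polynomial of degree $n=2$ or $3$. Let $N^s(x)$ be $N$ evaluated at $s=1$, $t=-x$, and define

$$f^s(z)=\mathcal W^s\!\left[\frac{N^s(x)}{z+x}\right].$$

Define $f^t$ in the same way, with $s\leftrightarrow t$. By the bound on $\mathcal W$, both functions are analytic off $[-1,0]$ and vanish at infinity. For $z=m_2^2/m_1^2>0$, Eq. (30) becomes

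$$f^s(z)+z^{n-4}f^t(1/z)=\delta_{n2}\,\frac{\text{const}}{z}. \tag{31}$$

The function $f^t(1/z)$ is analytic off $(-\infty,-1]$ and is $O(z)$ at the origin. So $f^s$ continues across $(-1,0)$. At $z=0$ it is regular if $n=3$, and has at most a simple pole if $n=2$. Using $m_2^2-u$ in place of $m_2^2-t$ gives the same conclusion at $z=-1$.

By Cauchy's formula, $f^s$ determines $\mathcal W^s[N^sq]$ for every function $q$ analytic near $[0,1]$. There are two cases.

*Case (a): $n_s,n_t,n_u\le1$.* We may take $N=stu$. Then $f^s$ is entire and vanishes at infinity, so it is zero. Thus $\mathcal W^s$ annihilates every function $x(1-x)q(x)$, and likewise in the other channels.

*Case (b): helicities $(+,+,-,-)$.* Up to permutations, this is the only other possibility, and it has $(n_s,n_t,n_u)=(2,0,0)$. We may take $N=s^2$ for each pair of channels. Then $\mathcal W^s[q]$, $\mathcal W^t[x^2q]$ and $\mathcal W^u[x^2q]$ are combinations of $q(0)$ and $q(1)$, where $x=0$ means $s=0$ in the last two.

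For the pair $(s,t)$ we may also take $N=s^2t$, which again has $N^t=x^2$. Since now $n=3$, the function $f^t$ is regular at the origin, and the $q(0)$ term in $\mathcal W^t$ vanishes. The choice $N=s^2u$ does the same for $\mathcal W^u$.

In both cases $\mathcal W(R)$ depends only on $R(0)$ and $R(1)$. Bose symmetry relates these two values, so $\mathcal W(R)$ depends only on $R(0)$.

**Step 4: $\ell$ is nonnegative on $\mathcal C$.** Take $c\in\mathcal C$, with $M=P+P^\Gamma$ and $P$ averaged as in Sec. 4. Divide the contact amplitude of $c$ by $(1-s)(1-t)(1-u)$. The result is admissible and has coefficients $c$.

Its forward residue $P_0$ also satisfies $P_0+P_0^\Gamma=M$. So $\Delta=P-P_0$ obeys $\Delta^\Gamma=-\Delta$, and it is nonzero only for labels with $n_t=0$.

For any such labels, at least one of the functions

$$\frac{s^2u}{(1-s)(1-u)},\qquad\frac{su^2}{(1-s)(1-u)}$$

is an allowed $F$. Neither has a quadratic Taylor term. Their residues in $s$ and $u$ are nonzero, equal and opposite at $t=0$, and they vanish at the other endpoint. Symmetrizing these functions with weights proportional to $\Delta$ therefore corrects $P_0$ to $P$. We obtain an admissible $A$ with $c(A)=c$ and $\sum_mR_m(0)=P$.

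Next consider the profile $R_P=D_P(1+\mathsf E)$, where $D_P(x)=(1-x)^2P$. It is positive, because $P\succeq0$ conserves $\lambda$ and commutes with $\mathsf E$, and because $(1-x)^2=d^{|\lambda|}_{\lambda\lambda}\,(1-x)^{2-|\lambda|}$. Also $R_P(0)=P$. Steps 2 and 3 now give

$$\ell(c)=\mathcal W(R_P)\ge0 .$$

Every linear bound obeyed by positive amplitudes thus holds on $\mathcal C$. By the separation theorem, $\mathcal C$ is the closure of the convex cone formed by their coefficients.

Finally, every point of $\mathbb R^{64}$ is $c(A)$ for some admissible $A$, by the construction in Step 4. By Eq. (29), every admissible amplitude is a difference of two positive ones. The cone therefore has dimension 64. A convex set in finite dimensions contains the interior of its closure, and Result 2 follows. ∎

## 6 Phenomenological Consequences

### 6.1 Anomalous quartic gauge-boson couplings

Our bounds exclude points that pass both the complete CP-even conditions and every elastic test. Consider the $W^4$ point

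$$u_1=8i,\qquad u_2=6-16i,\qquad v_1=-34,\qquad v_2=77,$$

with all other coefficients zero. It obeys Eq. (18) with the moduli taken in the complex sense. Its CP-even part therefore lies in the cone of Refs. [3, 8], even after an arbitrary duality rotation.

It also obeys Eq. (16). The left side of that inequality is $81+100(1-\cos\varphi)\ge81+100\varphi^2/3$ for $|\varphi|\le2\pi/3$. Since $re^{i\varphi}=2(1+e^{i\varphi}+e^{2i\varphi})$, the right side is at most $54+60|\varphi|$. The difference is at least $\frac{100}{3}(|\varphi|-\frac9{10})^2$.

Equation (16) in turn implies every elastic $W^4$ bound. Real superpositions of the $\Phi^A$ suffice for such bounds [7], and are described by complex vectors $\xi^I,\xi'^I$. By Eq. (6), their forward amplitude has weights $x_1=|\xi\cdot\xi'|^2/3$ and $|y_1|=x_1$. A dual vector with $|y_1|=x_1$ is a sum of extreme rays with the same property, and these are the rays of Eq. (16).

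The point thus satisfies all elastic bounds, including those of Refs. [2, 10]. Yet Eq. (17) would require $18\ge20$, so it has no completion satisfying our assumptions.

### 6.2 Gluonic couplings and the neutron EDM

Reference [2] bounds two combinations of the three CP-odd $G^4$ coefficients, which feed the neutron electric dipole moment. In Eq. (14), take the three choices

$$\begin{aligned}x&=(0,0,3,2,1),&y&=(0,0,3,0,0),\\x&=(1,0,3,0,4),&y&=(1,0,3,0,0),\\x&=(0,3,7,5,5),&y&=(0,3,-3,0,0).\end{aligned}$$

They bound all three coefficients:

$$\widetilde c_2^{\,2}\le4c_3c_4,\qquad(2\widetilde c_1+\widetilde c_2)^2\le4(2c_1+c_3)(2c_2+c_4),\qquad\widetilde c_3^{\,2}\le4(c_3+c_4+c_5)(c_3+c_4+c_6).$$

These are CP-violating extensions of bounds listed in Ref. [6].

Equation (22) similarly constrains the operators that mediate $gg\to\gamma\gamma$:

$$|c_1^{B^2G^2}|+|c_2^{B^2G^2}|\le2\sqrt{E_BE_G},\qquad|\widetilde c_1^{\,B^2G^2}|+|\widetilde c_2^{\,B^2G^2}|\le2\sqrt{E_BE_G}.$$

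A signal from any of these four operators would require both four-gluon and four-$B$ interactions, with a lower bound on the product of their strengths.

## 7 Conclusions

We have determined the positivity cone of all 64 quartic bosonic dimension-eight operators. It is given by Result 1, and its projection onto the $W^4$ coefficients is given by Eqs. (16) and (17). Result 2 shows that this cone is the closure of the set of coefficients generated by positive, crossing-symmetric, Regge-bounded rational amplitudes. Nonforward dispersion relations therefore give no further positivity bound on these coefficients alone.

There are three limitations:

- In general the exact conditions contain auxiliary variables, which we have not eliminated.
- Result 2 is an existence statement about four-point amplitudes. Their poles may carry unbounded spin, and we do not claim that they belong to a full quantum field theory.
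- We have not included fermions, loops of light particles, or the upper bounds that follow from nonlinear unitarity.

Stronger homogeneous bounds on these coefficients would need further input, such as higher-point amplitudes, restrictions on the spectrum, or softer Regge behavior.

## A Group Theory Definitions

Let $\Pi_S$ and $\Pi_A$ project onto symmetric and antisymmetric tensors. For SU(2), $\Pi_1=\delta^{ab}\delta^{cd}/3$, $\Pi_5=\Pi_S-\Pi_1$ and $\Pi_3=\Pi_A$. For SU(3),

$$\Pi_1=\tfrac18\delta^{ab}\delta^{cd},\qquad\Pi_8=\tfrac35d^{abe}d^{cde},\qquad\Pi_{8_a}=\tfrac13f^{abe}f^{cde},$$

with $\Pi_{27}=\Pi_S-\Pi_1-\Pi_8$ and $\Pi_{20}=\Pi_A-\Pi_{8_a}$.

In the orders $(1,5,3)$ and $(1,8,27,8_a,20)$, the standard crossing matrices are

$$C=\begin{pmatrix}\frac13&\frac53&-1\\[2pt]\frac13&\frac16&\frac12\\[2pt]-\frac13&\frac56&\frac12\end{pmatrix},\qquad C=\begin{pmatrix}\frac18&1&\frac{27}8&-1&-\frac52\\[2pt]\frac18&-\frac3{10}&\frac{27}{40}&-\frac12&1\\[2pt]\frac18&\frac15&\frac7{40}&\frac13&\frac16\\[2pt]-\frac18&-\frac12&\frac98&\frac12&0\\[2pt]-\frac18&\frac25&\frac9{40}&0&\frac12\end{pmatrix}.$$

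To check them, note that $\Gamma$ fixes the identity and interchanges $\delta^{ab}\delta^{cd}$ with $\delta^{ad}\delta^{bc}$. This determines the SU(2) matrix.

For SU(3), the $8_a$ column follows from the quadratic Casimirs $0,3,8,3,6$. The rest follows from the symmetry of $(\dim R)\,C_{RR'}$ and the identity

$$3(d^{abe}d^{cde}+d^{ace}d^{bde}+d^{ade}d^{bce})=\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}.$$
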